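\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,textheight=22cm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R^N}
\newcommand{\D}{\mathcal D^{1,2}_*(\mathbb R^N)}
\newcommand{\Sp}{S^{N-1}}

\begin{document}

\title[A short proof of the nondegeneracy of the $p$-Laplace bubble]{A short proof of the nondegeneracy of the bubble for the critical $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Pistoia and Vaira that the Aubin--Talenti bubble is a non-degenerate solution of $-\Delta_pu=u^{p^*-1}$ in $\mathbb R^N$. One argument covers all $1<p<N$. It needs no expansion in spherical harmonics, no compact embedding and no Sturm--Liouville theory.
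\end{abstract}

\maketitle

\section{Introduction and the main result}

This note concerns the linear non-degeneracy of the optimizers in the Sobolev inequality
$$\mathcal S_p\|u\|_{L^{p^*}(\R)}\le\|\nabla u\|_{L^p(\R)},\qquad 1<p<N,\quad p^*:=\frac{Np}{N-p}.$$
They were found by Aubin \cite{A} and Talenti \cite{T}, and are the multiples of the bubbles $U_{\delta,\xi}(x):=\delta^{-\frac{N-p}p}U\big(\frac{x-\xi}\delta\big)$, $\delta>0$, $\xi\in\R$, where
\begin{equation}\label{U}
U(x):=\left(\frac{\alpha_{N,p}}{1+|x|^{\frac p{p-1}}}\right)^{\frac{N-p}p},\qquad
\alpha_{N,p}:=N^{\frac1p}\left(\frac{N-p}{p-1}\right)^{\frac{p-1}p}.
\end{equation}
Each bubble satisfies
\begin{equation}\label{eq}
-\Delta_pu=u^{p^*-1}\quad\hbox{in }\R,
\end{equation}
and the linearization of \eqref{eq} at $U$ is
\begin{equation}\label{lin}
-\operatorname{div}\Big(|\nabla U|^{p-2}\nabla\phi+(p-2)|\nabla U|^{p-4}(\nabla U\cdot\nabla\phi)\nabla U\Big)=(p^*-1)U^{p^*-2}\phi .
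\end{equation}
Differentiating the family $U_{\delta,\xi}$ in its parameters produces $N+1$ solutions of \eqref{lin}, classical away from the origin:
\begin{equation}\label{Z}
Z_0:=\frac{N-p}p\,U+x\cdot\nabla U,\qquad Z_i:=\partial_{x_i}U,\quad i=1,\dots,N.
\end{equation}

Set
$$\|\phi\|^2:=\int_{\R}|\nabla U|^{p-2}|\nabla\phi|^2\,dx,$$
and let $\D$ be the completion in this norm of $\{\phi\in C^1_c(\R):\|\phi\|<\infty\}$. (The finiteness condition is automatic unless $p\le\frac{N+2}{N+1}$, when the weight is not integrable at the origin.) We give a new proof of the following result.

\begin{theorem}[Pistoia and Vaira \cite{PV}]\label{main}
Let $1<p<N$. Every weak solution $\phi\in\D$ of \eqref{lin} is a linear combination of $Z_0,Z_1,\dots,Z_N$.
\end{theorem}

The case $p=2$ goes back to Rey \cite{R}. For $p\ge2$, Figalli and Neumayer \cite{FN} identified the first two eigenspaces of the linearized operator, using a compact embedding, separation of variables and singular Sturm--Liouville theory. Figalli and Zhang \cite{FZ} extended that analysis to $1<p<N$. The proof in \cite{PV} first establishes a weighted embedding, separately in three ranges of $p$. It then expands $\phi$ in spherical harmonics, treats the degrees $0$ and $1$ through the asymptotics of a second solution of the radial equation, and excludes the higher degrees by Sturm comparison. Deng and Tian \cite{DT} also use spherical harmonics for the Hardy--Sobolev extremals. Recently Yitian Zhang \cite{Zh} computed the whole spectrum by identifying each mode with a Jacobi operator.

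Here we only split $\phi$ into its spherical mean and a remainder, and attach one function of $r=|x|$ to each part. The first function is constant. The second is nondecreasing, by the Poincar\'e inequality on the sphere. Finite energy makes each of them integrable against a measure of infinite mass, which forces them to vanish, and their vanishing is the theorem. We therefore never have to determine how a solution behaves at the singular endpoints $r=0$ and $r=\infty$, or to estimate a boundary term there. The translations appear as the equality case of the Poincar\'e inequality.

The individual devices are classical. The test function in Lemma \ref{hardy} is the one of Picone's identity (see \cite{AH}). Our first function is a Wronskian, and replaces the reduction of order in \cite{PV}. Comparing non-radial modes with the radial derivative of the solution is standard in non-degeneracy proofs (see \cite{W,PV}). Dividing by a solution without zeros in order to reach a Liouville-type statement is an idea familiar from Berestycki, Caffarelli and Nirenberg \cite{BCN}. What we add is the way of combining them that disposes of the endpoint analysis.

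Section \ref{s2} contains the one inequality we need in $\D$, and Theorem \ref{main} is proved in Section \ref{s3}. Throughout, $C$ denotes a positive constant depending only on $N$ and $p$.

\section{The weighted Sobolev space}\label{s2}

\begin{lemma}\label{hardy}
For every $\phi\in\D$,
\begin{equation}\label{H}
\int_{\R}U^{p^*-2}\phi^2\,dx+\frac12\int_{\R}\frac{|\nabla U|^p}{U^2}\,\phi^2\,dx\le2\|\phi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let first $\phi\in C^1_c(\R)$. Testing the equation \eqref{eq} for $U$ with $\phi^2/U\in C^1_c(\R)$ gives
\begin{align*}
\int_{\R}U^{p^*-2}\phi^2\,dx+\int_{\R}\frac{|\nabla U|^p}{U^2}\,\phi^2\,dx
&=2\int_{\R}|\nabla U|^{p-2}\,\frac\phi U\,\nabla U\cdot\nabla\phi\,dx\\
&\le\frac12\int_{\R}\frac{|\nabla U|^p}{U^2}\,\phi^2\,dx+2\|\phi\|^2,
\end{align*}
which is \eqref{H}. All the weights are continuous and positive away from the origin, so a Cauchy sequence for $\|\cdot\|$ converges in $H^1_{\rm loc}(\R\setminus\{0\})$. This realizes $\D$ as a subspace of $H^1_{\rm loc}(\R\setminus\{0\})$, and \eqref{H} extends to it by Fatou's lemma.
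\end{proof}

The bound on the first integral in \eqref{H} is the embedding of \cite[Proposition 2.2]{PV}; see also \cite[Section 3.1]{FZ}. It shows that the weak form of \eqref{lin} makes sense in $\D$. Below we use the bound on the second integral.

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Splitting off the spherical mean}
Write $x=r\theta$ with $r>0$ and $\theta\in\Sp$. We regard $U$ and $Z_0$ as functions of $r$, and denote by $\nabla_\theta$ and $\Delta_\theta$ the gradient and the Laplacian on $\Sp$. By \eqref{U} we have $U'<0$ and, with $t:=r^{\frac p{p-1}}/(1+r^{\frac p{p-1}})\in(0,1)$,
$$\frac{rU'}U=-\frac{N-p}{p-1}\,t,\qquad\frac{rU''}{U'}=\frac{1-Nt}{p-1}.$$
In particular
\begin{equation}\label{bounds}
r|U'|\le CU,\qquad r|U''|\le C|U'|.
\end{equation}

We recall the Poincar\'e inequality on the sphere (see \cite[Chapter II]{Ch}): \emph{if $g\in C^\infty(\Sp)$ has zero mean, then
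\begin{equation}\label{P}
\int_{\Sp}|\nabla_\theta g|^2\,d\theta\ge(N-1)\int_{\Sp}g^2\,d\theta,
\end{equation}
with equality if and only if $g(\theta)=\xi\cdot\theta$ for some $\xi\in\R$.}

Let $\phi\in\D$ solve \eqref{lin}. In $\R\setminus\{0\}$ the equation is elliptic with smooth coefficients, so $\phi$ is smooth there \cite[Corollary 8.11]{GT}. Since $\nabla U=U'\theta$, the vector field under the divergence in \eqref{lin} equals $|U'|^{p-2}\big((p-1)\phi_r\,\theta+r^{-1}\nabla_\theta\phi\big)$. Hence, with
$$a(r):=r^{N-1}|U'|^{p-2},\qquad b(r):=(p^*-1)r^{N-1}U^{p^*-2},$$
the equation and the norm take the form
\begin{gather}
(p-1)(a\phi_r)_r+\frac a{r^2}\,\Delta_\theta\phi+b\phi=0,\label{polar}\\
\|\phi\|^2=\int_0^\infty a\int_{\Sp}\Big(\phi_r^2+\frac{|\nabla_\theta\phi|^2}{r^2}\Big)\,d\theta\,dr.\label{norm}
\end{gather}
We decompose
$$\phi=f+v,\qquad f(r):=\frac1{|\Sp|}\int_{\Sp}\phi(r\theta)\,d\theta .$$
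Averaging \eqref{polar} over $\Sp$ shows that $f$ solves \eqref{polar}, and therefore so does $v$.

\subsection{Identifying the two parts}
\begin{itemize}
\item \emph{The mean $f$ is a multiple of $Z_0$.}

Both $f$ and $Z_0$ solve the ordinary differential equation $(p-1)(ay')'+by=0$ on $(0,\infty)$, so
$$W:=a\,(Z_0f'-Z_0'f)$$
is constant. By \eqref{bounds}, $|Z_0|\le CU$ and $|Z_0'|=|\frac NpU'+rU''|\le C|U'|$. Thus
$$|W|\,\frac{|U'|}U\le Ca\,|U'|\Big(|f'|+\frac{|U'|}U|f|\Big)\le Ca\Big(|U'|^2+|f'|^2+\frac{|U'|^2}{U^2}f^2\Big).$$
The three terms on the right are integrable on $(0,\infty)$. For the first, this says that $\nabla U\in L^p(\R)$. For the other two it follows from \eqref{norm} and \eqref{H}, because $|f'|^2$ and $f^2$ are at most the spherical means of $\phi_r^2$ and $\phi^2$. On the other hand,
$$\int_0^\infty\frac{|U'|}U\,dr=\lim_{R\to\infty}\log\frac{U(0)}{U(R)}=\infty .$$
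So $W=0$, and the two solutions are linearly dependent: $f=c_0Z_0$ for some $c_0\in\mathbb R$.

\medskip
\item \emph{The remainder $v$ is a combination of $Z_1,\dots,Z_N$.}

Since $Z_1=U'\theta_1$ solves \eqref{polar} and $\Delta_\theta\theta_1=-(N-1)\theta_1$, we have
\begin{equation}\label{Uprime}
(p-1)(aU'')'-(N-1)\frac a{r^2}\,U'+bU'=0.
\end{equation}
Put $w:=v/U'$ and $m:=a|U'|^2>0$, so that $mw_r=a(U'v_r-U''v)$. Multiply the equation \eqref{polar} for $v$ by $U'$ and subtract $v$ times \eqref{Uprime}. The result is
\begin{equation}\label{w}
(p-1)(mw_r)_r+\frac m{r^2}\big(\Delta_\theta w+(N-1)w\big)=0.
\end{equation}
Now consider
$$J(r):=m\int_{\Sp}ww_r\,d\theta=a\int_{\Sp}\Big(vv_r-\frac{U''}{U'}\,v^2\Big)\,d\theta .$$
By \eqref{w},
\begin{equation}\label{J}
J'=m\int_{\Sp}w_r^2\,d\theta+\frac m{(p-1)r^2}\int_{\Sp}\big(|\nabla_\theta w|^2-(N-1)w^2\big)\,d\theta .
\end{equation}
As $w$ has zero mean on every sphere, \eqref{P} shows that both terms are nonnegative. Hence $J$ is nondecreasing.

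Next we use \eqref{bounds}, and then \eqref{P} for $v$ together with the facts that $\nabla_\theta v=\nabla_\theta\phi$ and that $v_r$ is $\phi_r$ minus its mean:
$$\frac{|J|}r\le Ca\int_{\Sp}\Big(v_r^2+\frac{v^2}{r^2}\Big)\,d\theta\le Ca\int_{\Sp}\Big(\phi_r^2+\frac{|\nabla_\theta\phi|^2}{r^2}\Big)\,d\theta .$$
By \eqref{norm}, $\int_0^\infty|J|\,\frac{dr}r<\infty$. Since $J$ is nondecreasing, a positive value of $J$ would make this integral diverge at infinity, and a negative value would make it diverge at zero. Therefore $J\equiv0$, and both terms in \eqref{J} vanish identically.

The first term shows that $w$ does not depend on $r$. The second gives equality in \eqref{P}, so $w=\xi\cdot\theta$ for some $\xi\in\R$. Hence $v=U'\,\xi\cdot\theta=\xi\cdot\nabla U$.
\end{itemize}

\medskip
Altogether $\phi=c_0Z_0+\xi_1Z_1+\dots+\xi_NZ_N$, which proves Theorem \ref{main}. \qed

\begin{remark}
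The proof does not use that the functions \eqref{Z} belong to $\D$. For completeness we check that they do, so that the kernel is exactly their span. Let $Z$ be one of them and let $G:=(1+\frac1r)|U'|$. From \eqref{U} we get $\int_{\R}|\nabla U|^{p-2}G^2\,dx<\infty$ and
$$|\nabla Z|\le CG,\qquad |Z-Z(0)|\le CrG\ \hbox{ for }r\le1,\qquad |Z|\le CrG\ \hbox{ for }r\ge1 .$$
Fix $\chi\in C^\infty_c(B_2(0))$ equal to $1$ on $B_1(0)$. For small $\varepsilon>0$ the function
$$Z_\varepsilon:=\chi(\varepsilon x)Z-\chi(x/\varepsilon)\big(Z-Z(0)\big)$$
is smooth, compactly supported and constant near the origin. Moreover $|\nabla(Z-Z_\varepsilon)|\le CG$, and $Z_\varepsilon=Z$ for $2\varepsilon<r<1/\varepsilon$. By dominated convergence $\|Z-Z_\varepsilon\|\to0$, so $Z\in\D$. Finally, $|\nabla U|^{p-2}|\nabla Z|$ is bounded near the origin. Integration by parts outside a shrinking ball thus leaves no boundary term, and $Z$ is a weak solution of \eqref{lin} in all of $\R$.
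\end{remark}

\end{document}
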